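\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Dex}{D_{\rm ex}}
\newcommand{\re}{\mathrm{Re}\,}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Efimov Scaling of Dipoles in Graphene]{Efimov Scaling of Dipoles in Graphene Breaks Down at the Second Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

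\begin{abstract}
We find the asymptotics of the individual bound states of a dipole in gapped graphene. If the dipole moment supports only one tower of states, the predicted Efimov law holds for every coupling constant and every self-adjoint extension. For larger moments it fails for the distinguished extension, except possibly on discrete sets of parameters. Generically, the spectrum then contains no asymptotically geometric sequence at all.
\end{abstract}

\maketitle

\section{Introduction}

An electron in gapped graphene in the field of two opposite point charges is governed by a two-dimensional massive Dirac operator. De Martino et al \cite{DM} predicted that its eigenvalues approach the edges of the gap $(-m,m)$ in towers, one for each negative eigenvalue $-\nu_j^2$ of a Mathieu operator, and that the $j$-th tower obeys Efimov's law
\begin{equation}\label{efimov}
\lim_{n\to\infty}\frac{m-E_{j,n+1}}{m-E_{j,n}}=\e^{-2\pi/\nu_j}.
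\end{equation}
They derived this from a non-relativistic approximation in which the variables separate, and they argued that the law is insensitive to what happens at short distances; see also \cite{Kl}.

Cuenin and Siedentop \cite{CS} proved that every self-adjoint extension has infinitely many eigenvalues in the gap and, for small coupling, that all positive powers of the binding energies are summable. The number of eigenvalues in $(-E,E)$ was shown to be $(\pi^{-1}\sum_j\nu_j+o(1))|\log(m-E)|$ by Rademacher and Siedentop \cite{RS} when no point charge lies in the plane, and by Dorsch \cite{Do} for subcritical point charges and the distinguished extension. These results do not locate individual eigenvalues. For Schr\"odinger operators with inverse square tails, Hassell and Marshall \cite{HM}, improving on Kirsch and Simon \cite{KS}, obtained the counting function up to a bounded error. They also proved a geometric law in three dimensions for an exactly homogeneous tail with a single tower.

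In this paper we decide when \eqref{efimov} is true. The main result is Theorem~\ref{thm:main}. As long as there is one tower, the binding energies are asymptotic to a geometric sequence, for arbitrarily strong charges and for all self-adjoint extensions. As soon as there are two towers, the law is false for the distinguished extension. This holds for each dipole moment at which no further tower is just emerging, and for all subcritical charges outside a discrete set. The reason is that the spin-orbit interaction, which the non-relativistic approximation neglects, mixes the towers. The law is then replaced by a secular equation (Theorem~\ref{thm:secular}), which is valid for all parameters and gives the counting function at each edge with a bounded remainder.

The secular equation is proved by playing quasi-modes against a counting bound, a strategy taken from \cite{HM}. The threshold solutions are constructed by the usual index argument on a cylindrical end \cite{Me,NP}, and the localization of the squared operator is as in \cite{Do}. Zero sets of determinants like ours have been studied by Kurasov and Sarnak \cite{KuS}. That the Schr\"odinger two-center problem separates in elliptic coordinates is classical; see \cite{AK,DM}. The new ingredients are an expansion about this problem that converges for all subcritical charges, and a proof that its first off-diagonal coefficient never vanishes.

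We now fix the notation. Let $m,\gamma>0$ and $x_0=|x_0|e_1\neq0$. On the domain $C_0^\infty(\R^2\setminus\{\pm x_0\},\C^2)$ we consider
\begin{equation}\label{D}
\begin{split}
D&=D_0+V,\qquad V(x)=\gamma\bigl(|x-x_0|^{-1}-|x+x_0|^{-1}\bigr),\\
D_0&=-\I\sigma\cdot\nabla+m\sigma_3=\begin{pmatrix}m&P^*\\P&-m\end{pmatrix},\qquad P=-\I(\partial_1+\I\partial_2).
\end{split}
\end{equation}
Scalar products are linear in the second argument. We use polar coordinates $(r,\theta)$ and put $t=\log r$. The dipole moment is $d=2\gamma|x_0|$, and
\[
q:=2md,\qquad M:=-\partial_\theta^2+q\cos\theta\quad\text{on }L^2(S^1).
\]
For $q>0$ the eigenvalues $\lambda_0<\lambda_1<\dots$ of $M$ are simple and analytic in $q$, one has $\lambda_0<0$, and the real normalized eigenfunctions $Y_j$ have parity $(-1)^j$ \cite[\S28.2]{DLMF}. Since $\lambda_j/q$ decreases strictly to $-1$, there are numbers $0=q_0<q_1<q_2<\dots$ such that $\lambda_j<0$ if and only if $q>q_j$. Numerically, $q_1\approx3.79$ \cite[Table I]{DM}. We call $q$ \emph{critical} if it is one of $q_1,q_2,\dots$. Finally, $k$ is the number of negative eigenvalues of $M$, and $\nu_j:=\sqrt{-\lambda_j}$ for $0\le j<k$.

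\section{Self-adjoint extensions}

The operator $D$ commutes with the conjugation $\psi\mapsto\sigma_3\overline{\psi(x_1,-x_2)}$, so it has self-adjoint extensions for every $\gamma$. For $\gamma<1/2$, exactly one of them has its domain in $H^{1/2}$. This distinguished extension $\Dex$ has the domain $\{\psi\in H^{1/2}:(D_0+V)\psi\in L^2\}$ \cite[Section 2]{CS}.

\begin{proposition}\label{prop:compact}
Let $V$ be the sum of a bounded real function and finitely many terms $\gamma_i|x-x_i|^{-1}$ with $\gamma_i\in\R$. Let $H$ be a self-adjoint extension of $D_0+V$, defined on $C_0^\infty(\R^2\setminus\{x_i\},\C^2)$. Then $1_{|x|<\rho}(H-\I)^{-1}$ is compact for every $\rho$.
\end{proposition}

\begin{proof}
Away from the centers the graph norm controls the local $H^1$ norm. By Rellich's theorem it suffices to prove the following for each $\gamma\in\R$ and some $\varepsilon>0$. If $\phi\in L^2$ is supported in a fixed ball, and $(-\I\sigma\cdot\nabla+\gamma/r)\phi=f\in L^2$ on $\R^2\setminus\{0\}$, then $\|r^{-\varepsilon}\phi\|\le C\|f\|$.

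Write $\phi=r^{-1}\sum_{\ell\in\Z+1/2}(F_{\ell,1}(t)\e^{\I(\ell-1/2)\theta},F_{\ell,2}(t)\e^{\I(\ell+1/2)\theta})$, and expand $f$ in the same way with coefficients $G_\ell$. Then $\|\phi\|^2=2\pi\sum_\ell\|F_\ell\|^2_{L^2(\R)}$ and
\begin{equation}\label{radial}
F_\ell'=L_\ell F_\ell+\I\e^t\sigma_1G_\ell,\qquad L_\ell:=\tfrac12+\ell\sigma_3-\I\gamma\sigma_1.
\end{equation}
The eigenvalues of $L_\ell$ are $\frac12\pm\sqrt{\ell^2-\gamma^2}$. Choose $\varepsilon\in(0,1)$ such that none of them has real part in $(0,\varepsilon]$. For $\re z<0$, the Laplace transform $\hat F_\ell(z)=\int\e^{-zt}F_\ell\rd t$ equals $\I(z-L_\ell)^{-1}\sigma_1\hat G_\ell(z-1)$. This expression is meromorphic for $\re z<1$. It has no pole on the imaginary axis because $F_\ell\in L^2$, and hence none in $\re z\le\varepsilon$. On the line $\re z=\varepsilon$ the matrices $(z-L_\ell)^{-1}$ are bounded uniformly in $z$ and $\ell$. The Paley--Wiener theorem gives $\|\e^{-\varepsilon t}F_\ell\|\le C\|G_\ell\|$.
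\end{proof}

In Sections \ref{sec:threshold} and \ref{sec:secular}, $H$ is any self-adjoint operator in $L^2(\R^2,\C^2)$ with the following two properties, for some $R\ge1$ and $d>0$.
\begin{itemize}
\item[(H1)] $H$ extends $D_0+V$ on $C_0^\infty(\{r>R\},\C^2)$, where $V$ is real and satisfies $|V-dr^{-2}\cos\theta|\le Cr^{-3}$ for $r>R$.
\item[(H2)] $1_{|x|<\rho}(H-\I)^{-1}$ is compact for every $\rho$.
\end{itemize}
All self-adjoint extensions of $D$ qualify. By (H1), elements of $\dom(H)$ are in $H^1$ on $\{r>R'\}$ for each $R'>R$, and $H^1$ functions supported there lie in $\dom(H)$. Thus a smooth function $\chi$ that is constant near $\{r\le R\}$ and near infinity leaves $\dom(H)$ invariant, and $[H,\chi]=-\I\sigma\cdot\nabla\chi$.

Let $\mathcal C\psi(x)=\sigma_2\overline{\psi(-x)}$. Then $-\mathcal CH\mathcal C^{-1}$ satisfies (H1) and (H2) with the same $d$. Every statement about the edge $m$ therefore has a counterpart at $-m$, and we formulate only the former.

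\section{Solutions at the edge of the gap}\label{sec:threshold}

For $r>R$ we represent a spinor $\psi=(u,v)$ and a right hand side $f=(f_1,f_2)$ by the functions
\[
\Psi=(u,r\e^{-\I\theta}v),\qquad F=(r^2f_1,r\e^{-\I\theta}f_2)
\]
on the cylinder $\R\times S^1$. Then $\langle\psi,f\rangle\rd x=\langle\Psi,F\rangle\rd t\rd\theta$. With $\Pi:=-\I\partial_t+\partial_\theta$, the equation $(D_0+V-m)\psi=f$ becomes $(\cA+\cB)\Psi=F$, where
\[
\cA=\begin{pmatrix}d\cos\theta&\Pi^*\\\Pi&-2m\end{pmatrix},\qquad
\cB=\diag(r^2V-d\cos\theta,V)=\diag\bigl(O(r^{-1}),O(r^{-2})\bigr).
\]
The solutions of $\cA\Phi=0$ are the pairs $\Phi=(u,\Pi u/2m)$ with $(-\partial_t^2+M)u=0$. Let $\cE$ be the space of those with
\begin{equation}\label{data}
u=\sum_{j<k}\nu_j^{-1/2}\bigl(a_j\e^{-\I\nu_jt}+b_j\e^{\I\nu_jt}\bigr)Y_j+(c_0+c_1t)Y_k,
\end{equation}
where $c_0=c_1=0$ unless $q$ is critical.

Fix $\beta\in(0,1/2]$ such that $\beta^2$ is less than every positive eigenvalue of $M$. Fix also a smooth radial cutoff $\chi_0$ that equals $1$ for $r\le2R$ and $0$ for $r\ge3R$. For $\alpha=\pm\beta$, let $\cX_\alpha$ and $\cY_\alpha$ be the spaces with the norms
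\[
\|\chi_0\psi\|_{\dom(H)}+\|\e^{\alpha t}(1-\chi_0)\Psi\|_{H^1},\qquad
\|\chi_0f\|+\|\e^{\alpha t}(1-\chi_0)F\|_{L^2},
\]
respectively. Then $H-m$ acts boundedly from $\cX_\alpha$ to $\cY_\alpha$. A \emph{threshold solution} is an element of its kernel in $\cX_{-\beta}$.

\begin{theorem}\label{thm:S}
Every threshold solution lies in $(1-\chi_0)\Phi+\cX_\beta$ for a unique $\Phi\in\cE$, called its data. There is a unitary $k\times k$ matrix $S$ such that the pairs $(a,b)$ occurring in data with $c_1=0$ are exactly the pairs $(a,Sa)$, $a\in\C^k$. If $q$ is critical, there is a threshold solution which either has $c_1=1$ or has $(a,b,c_0,c_1)=(0,0,1,0)$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Replace $-\I\partial_t$ in $\cA$ by $\zeta\in\C$. The resulting operator on $S^1$ is invertible unless $-\zeta^2\in\sigma(M)$. For large $\zeta$ in the strip $|\mathrm{Im}\,\zeta|\le\beta$, its inverse has norm $O(|\zeta|^{-1})$ in $L^2$ and is bounded from $L^2$ to $H^1$. By Fourier transformation in $t$, duality and interpolation,
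\begin{equation}\label{iso}
\cA:\e^{-\alpha t}H^{p+1}\to\e^{-\alpha t}H^{p}\quad\text{is an isomorphism for }\alpha=\pm\beta,\ -1\le p\le0.
\end{equation}
If $F\in\e^{\beta t}L^2\cap\e^{-\beta t}L^2$, the two solutions of $\cA\Psi=F$ differ by an element of $\cE$, by the residue theorem. This applies to $F=\cA(1-\chi_0)\Psi$ for a threshold solution, since $\cB=O(\e^{-t})$ and $2\beta\le1$. The first claim follows.

\underline{Step 2:} Apply \eqref{iso} to the part of $\Psi$ in $\{t>T\}$, with $T$ so large that $\cB$ can be absorbed. This gives
\begin{equation}\label{apriori}
\|\psi\|_{\cX_\beta}\le C\bigl(\|(H-m)\psi\|_{\cY_\beta}+\|1_{|x|<\rho}\psi\|\bigr)
\end{equation}
for some $\rho$. The last term is compact by (H2), so $(H-m)\cX_\beta$ is closed in $\cY_\beta$.

A functional on $\cY_\beta$ is given by a spinor $\psi'$ with $\e^{-\beta t}\Psi'\in L^2$ near infinity. Suppose that it annihilates the range. Then $(\chi_0\psi',H\psi)$ is bounded in terms of $\|\psi\|$ for $\psi\in\dom(H)$, so that $\chi_0\psi'\in\dom(H)$. Moreover $(H-m)\psi'=0$, and ellipticity on the cylinder gives $\psi'\in\cX_{-\beta}$. Thus the annihilator of the range consists of threshold solutions.

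\underline{Step 3:} Let $\psi,\psi'\in(1-\chi_0)\cE+\cX_\beta$ have data $\Phi,\Phi'$. Inserting a cutoff at $t=T$ and letting $T\to\infty$, we obtain
\begin{equation}\label{green}
(\psi',(H-m)\psi)-((H-m)\psi',\psi)=-\I\,\Omega(\Phi',\Phi),
\end{equation}
where
\[
\Omega(\Phi',\Phi):=\int_{S^1}\langle\Phi',\sigma_1\Phi\rangle\rd\theta=\frac{(b',b)-(a',a)}{m}+\frac{\I}{2m}\bigl(\overline{c_1'}c_0-\overline{c_0'}c_1\bigr).
\]
This form is non-degenerate on $\cE$. Let $\Lambda\subset\cE$ be the space of data of threshold solutions. We have $\Phi\in\Lambda$ if and only if $(H-m)(1-\chi_0)\Phi\in(H-m)\cX_\beta$. By Step 2 and \eqref{green}, this means that $\Omega(\Phi',\Phi)=0$ for all $\Phi'\in\Lambda$. Hence $\Lambda$ is its own $\Omega$-orthogonal complement, and $\dim\Lambda=\frac12\dim\cE$.

On $\Lambda_0:=\Lambda\cap\{c_1=0\}$ we have $|a|=|b|$. It remains to see that $\Phi\mapsto a$ maps $\Lambda_0$ onto $\C^k$. If $q$ is not critical, this map is injective and $\dim\Lambda_0=k$. If $q$ is critical, then $(0,0,1,0)\in\Lambda$ precisely when $c_1$ vanishes on $\Lambda$. In that case $\dim\Lambda_0=k+1$ and the kernel is one-dimensional. Otherwise $\dim\Lambda_0=k$ and the kernel is trivial.
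\end{proof}

\section{Asymptotics of the eigenvalues}\label{sec:secular}

Put $E(s):=m-\frac2m\e^{-2s}$ and
\[
U(s):=\diag\Bigl(\frac{\Gamma(\I\nu_j)}{\Gamma(-\I\nu_j)}\e^{2\I\nu_js}\Bigr)_{j<k},\qquad
\epsilon(s):=\begin{cases}\e^{-\beta s}&q\text{ not critical},\\1/s&q\text{ critical}.\end{cases}
\]
Let $s_1\le s_2\le\dots$ be the positive roots, with multiplicity, of
\begin{equation}\label{secular}
\det(1-U(s)S)=0.
\end{equation}
All roots are real, since $U(s)$ or its inverse is a strict contraction for $s\notin\R$. For real $s$ the eigenvalues of $U(s)S$ can be written as $\e^{\I\vartheta_l(s)}$ with analytic $\vartheta_l$ \cite[\S II.6]{Ka}. First order perturbation theory gives $2\nu_{k-1}\le\vartheta_l'\le2\nu_0$ and $\sum_l\vartheta_l'=2\sum_j\nu_j$. Therefore the multiplicity of a root is $\dim\ker(1-U(s)S)$, an interval shorter than $\pi/\nu_0$ contains at most $k$ roots, and
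\begin{equation}\label{rootcount}
\#\{n:s_n\le s\}=\frac s\pi\sum_j\nu_j+O(1).
\end{equation}

\begin{theorem}\label{thm:secular}
The spectrum of $H$ in $(-m,m)$ is discrete. Let $E_1\le E_2\le\dots$ be the eigenvalues in $[0,m)$, with multiplicity. Then there is $n_0\in\Z$ such that
\[
m-E_{n+n_0}=\frac2m\e^{-2s_n}\bigl(1+O(\epsilon(s_n))\bigr),\qquad n\to\infty.
\]
In particular, $\#\{n:E_n\le E\}=\frac1{2\pi}\sum_j\nu_j\,|\log(m-E)|+O(1)$ as $E\uparrow m$.
\end{theorem}

\begin{proof}
\underline{Step 1:} We claim that, for large $s$,
\begin{equation}\label{upper}
\operatorname{rank}1_{[-E(s),E(s)]}(H)\le\frac{2s}\pi\sum_j\nu_j+C.
\end{equation}
The form $\|H\psi\|^2-(m^2-\e^{-2s})\|\psi\|^2$ is negative on this spectral subspace, so it suffices to bound its index. Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and equals $1$ for $r\le2R$. Then
\[
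\|H\psi\|^2=\|H\chi_1\psi\|^2+\|H\chi_2\psi\|^2-\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|\psi|^2.
\]
By (H2), the inner piece contributes a bounded amount to the index. For the outer piece $\phi=\chi_2\psi$ we use
\[
\|H\phi\|^2-m^2\|\phi\|^2\ge\int(1-r^{-1})|\nabla\phi|^2+2mV\langle\phi,\sigma_3\phi\rangle-2rV^2|\phi|^2\rd x.
\]
Expand the two components of $\phi$ in eigenfunctions of $-\partial_\theta^2\pm q\cos\theta$. The outer form is then bounded below by two copies of the direct sum over $j\ge0$ of the forms
\[
\int_{\log2R}^\infty(1-\e^{-t})\bigl(|f'|^2+\lambda_j|f|^2\bigr)+\bigl(\e^{2(t-s)}-C\e^{-t}\bigr)|f|^2\rd t,\qquad f(\log2R)=0.
\]
These are nonnegative if $\lambda_j\ge2C$. In the variable $y=\log(\e^t-1)$, the others are bounded below by the Dirichlet form of
\[
-\partial_y^2+\min\{\lambda_j,0\}+\tfrac12\e^{2(y-s)}-C\e^{-y}.
\]
If $\lambda_j\ge0$, the index is bounded by Bargmann's estimate. If $j<k$, we count the zeros of the zero energy solution. Its Pr\"ufer angle has derivative at most $\nu_j+C\e^{-y}/\nu_j$, and it has at most one zero in the region $y>s+C'$ where the potential is positive. So the index is at most $\nu_js/\pi+O(1)$, and \eqref{upper} follows.

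\underline{Step 2:} Let $s$ be a large root, let $a=U(s)Sa$ with $|a|=1$, and put $\kappa=2\e^{-s}$. Then $E(s)=m-\kappa^2/2m$. Let $\Phi\in\cE$ have coefficients $(a,Sa,0,0)$. With the Macdonald function $K_{\I\nu}$, define
\[
f:=\sum_{j<k}\frac{2a_j\e^{-\I\nu_js}}{\sqrt{\nu_j}\,\Gamma(\I\nu_j)}K_{\I\nu_j}(\kappa r)Y_j(\theta),\qquad\Phi_\kappa:=(f,\Pi f/2m).
\]
Then $\cA\Phi_\kappa=-\frac{\kappa^2r^2}{2m}(f,0)$, the function $\Phi_\kappa$ decays exponentially in $\kappa r$, and the norm of $f$ in $L^2(\R^2)$ is comparable to $\kappa^{-1}$. Since
\[
K_{\I\nu}(\kappa r)=\tfrac12\bigl(\Gamma(\I\nu)\e^{\I\nu(s-t)}+\Gamma(-\I\nu)\e^{-\I\nu(s-t)}\bigr)+O(\kappa^2r^2),
\]
we have $\Phi_\kappa-\Phi=O(\kappa^2r^2)$ for $t\le s+1$, together with its derivatives.

There is a threshold solution $\psi_0$, bounded in $\cX_{-\beta}$ uniformly in $s$, such that $\Theta:=\Psi_0-\Phi$ satisfies
\begin{equation}\label{Theta}
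\|\Theta\|_{H^1((t,t+1)\times S^1)}\le C\epsilon(s)\e^{(s-t)/2},\qquad\log2R\le t\le s.
\end{equation}
Indeed, Theorem~\ref{thm:S} provides a solution, linear in $a$, with data $(a,Sa,c_0,0)$. If $q$ is not critical, or if $(0,0,1,0)\in\Lambda$, we can take $c_0=0$. The left side of \eqref{Theta} is then $O(\e^{-\beta t})$. In the remaining case we subtract $c_0/s$ times a fixed solution with $c_1=1$. The left side is then $O((1+s-t)/s+\e^{-\beta t})$. Either bound implies \eqref{Theta}.

Let $\chi(t)$ be a translate of a fixed smooth cutoff, equal to $1$ for $t\le s$ and to $0$ for $t\ge s+1$. Define $\psi\in\dom(H)$ by $\psi=\psi_0$ for $r\le2R$ and
\[
\Psi=\chi\Psi_0+(1-\chi_0)(\Phi_\kappa-\chi\Phi)-\tfrac{\I}{2m}(0,\chi'\Theta_1)\qquad\text{for }r>2R.
\]
We claim that
\begin{equation}\label{quasi}
\|(H-E(s))\psi\|\le C\kappa\,\epsilon(s),\qquad\|\psi-(f,0)\|\le C\kappa^{-1}\epsilon(s).
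\end{equation}
The region $r\le3R$ contributes $O(\kappa^2)$ and $O(1)$, respectively. For $r\ge3R$ we have $\Psi_1=f+\chi\Theta_1$ and $\cA\Theta=-\cB\Psi_0$. Hence $(H-E(s))\psi$ is represented by
\[
F=\cB(\Psi-\chi\Psi_0)+\tfrac{\kappa^2}{2m}(r^2\chi\Theta_1,\Psi_2)-\I\bigl(\chi'\Theta_2+\tfrac1{2m}\Pi^*(\chi'\Theta_1),0\bigr).
\]
Its norm in the plane is the norm of $(r^{-1}F_1,F_2)$ on the cylinder. The function $\Psi-\chi\Psi_0$ is $O(\kappa^2r^2)$ for $t\le s$ and is bounded in $L^2(\{t\ge s\})$. So the first term contributes $O(\kappa^2\sqrt s)$. By \eqref{Theta}, the last term contributes $O(\kappa\epsilon(s))$, and on the cylinder
\[
\|r\chi\Theta_1\|+\|\Psi_2\|\le C\bigl(\kappa^{-1}\epsilon(s)+\sqrt s\bigr).
\]
Since $\sqrt s\le C\kappa^{-1}\epsilon(s)$, both estimates in \eqref{quasi} follow.

\underline{Step 3:} The functions $f$ solve $(-\Delta+qr^{-2}\cos\theta)f=-\kappa^2f$. Those belonging to different roots are orthogonal in $L^2(\R^2)$, because the boundary term at $r=0$ in Green's formula is a multiple of $\Omega(\Phi',\Phi)=0$. For a multiple root we choose the vectors $a$ so that the functions $f$ are orthogonal. By \eqref{quasi} we obtain unit vectors $\psi_n$ with
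\[
\|(H-E(s_n))\psi_n\|\le C\e^{-2s_n}\epsilon(s_n),\qquad(\psi_n,\psi_{n'})\to0\quad(n\ne n',\ n,n'\to\infty).
\]

Fix a large $L$ and consider the connected components $J$ of the union of the intervals $[s_n-L\epsilon(s_n),s_n+L\epsilon(s_n)]$. Far out, each component contains at most $k$ roots. If $s_n\in J$, then $\|\psi_n-1_{E(J)}(H)\psi_n\|\le C/L$. For large $L$, the projections of the vectors $\psi_n$ with $s_n\in J$ are therefore linearly independent. Thus $E(J)$ contains at least as many eigenvalues as $J$ contains roots.

The same argument applies at the edge $-m$. By \eqref{rootcount}, the eigenvalues found at the two edges exhaust the bound \eqref{upper} up to a constant. So only finitely many eigenvalues in $[0,m)$ lie outside the sets $E(J)$, and only finitely many $E(J)$ contain more eigenvalues than $J$ contains roots. A component containing $s_n$ has length $O(\epsilon(s_n))$, which proves the theorem.
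\end{proof}

\section{Validity and failure of Efimov scaling}

We say that \emph{Efimov scaling holds} if all but finitely many eigenvalues in $[0,m)$, counted with multiplicity, can be arranged in $k$ sequences satisfying \eqref{efimov}. We say that the spectrum \emph{contains no geometric sequence} if there is no strictly increasing sequence of eigenvalues $E_n'\to m$ for which $(m-E'_{n+1})/(m-E_n')$ has a positive limit. In the next theorem, $q=4m\gamma|x_0|$ and $\gamma$ are regarded as the independent parameters; they determine $D$ up to scaling.

\begin{theorem}\label{thm:main}
Let $D$ be the operator \eqref{D}.
\begin{enumerate}
\item[(i)] Let $0<q\le q_1$ and $\gamma>0$. For every self-adjoint extension of $D$ there are $C,c>0$ such that
\[
m-E_n=C\e^{-2\pi n/\nu_0}\bigl(1+O(\e^{-cn})\bigr),
\]
with $O(1/n)$ in place of $O(\e^{-cn})$ if $q=q_1$.
\item[(ii)] For every non-critical $q>q_1$ there is a set $\mathcal N_q$, without accumulation point in $[0,1/2)$, such that Efimov scaling fails for $\Dex$ whenever $\gamma\in(0,1/2)\setminus\mathcal N_q$.
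\item[(iii)] For all $q>q_1$ outside a countable set, $\mathcal N_q$ can be chosen so that for these $\gamma$ the spectrum of $\Dex$ contains no geometric sequence.
\end{enumerate}
\end{theorem}

We first reduce the question to the matrix $S$.

\begin{proposition}\label{prop:criterion}
Let $H$ satisfy {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(a)] Efimov scaling holds if and only if $S$ is diagonal. In that case $m-E_{j,n}=C_j\e^{-2\pi n/\nu_j}(1+O(\epsilon(\pi n/\nu_j)))$ for a suitable arrangement and some $C_j>0$.
\item[(b)] If the $\nu_j$ are linearly independent over $\mathbb Q$ and $0<|S_{jj}|<1$ for all $j$, then the spectrum contains no geometric sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $S$ is diagonal, the roots of \eqref{secular} form arithmetic progressions with steps $\pi/\nu_j$, and Theorem~\ref{thm:secular} gives the assertion.

Conversely, let Efimov scaling hold. Then all but finitely many $s_n$ can be arranged in $k$ sequences whose increments tend to $\pi/\nu_j$. Choose $T_i\to\infty$ such that $U(T_i)S$ converges to some $S_*$, and such that the sequences, shifted by $-T_i$, converge to two-sided arithmetic progressions. By Hurwitz's theorem, these progressions are the zeros, with multiplicity, of $\det(1-\diag(\e^{2\I\nu_js})S_*)$. This function has exponential type and tends to $1$ as $\mathrm{Im}\,s\to\infty$. Hadamard's theorem gives
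\[
\det\bigl(1-\diag(\e^{2\I\nu_js})S_*\bigr)=\prod_{j<k}(1-\zeta_j\e^{2\I\nu_js}),\qquad|\zeta_j|=1.
\]
Comparing the coefficients of the lowest nonzero frequency $2\nu_{k-1}$, we find that the last diagonal entry of $S_*$ is $\zeta_{k-1}$. By unitarity, the rest of the last row and column vanishes. We cancel the corresponding factor and proceed by induction. So $S_*$, and with it $S$, is diagonal.

(b) Suppose that the ratios tend to $\e^{-2h}$. Then there are roots $s_n'\to\infty$ with $s'_{n+1}-s_n'\to h$, and $h>0$ by \eqref{rootcount}. Let $S_*$ be a limit point of $U(s_n')S$ and put $z_j=\e^{2\I h\nu_j}$. For all integers $p\ge0$,
\[
0=\det\bigl(1-\diag(z_j^p)S_*\bigr)=\sum_{K\subset\{0,\dots,k-1\}}c_Kz_K^p,\qquad z_K:=\prod_{j\in K}z_j,
\]
where $c_\emptyset=1$ and $|c_{\{j\}}|=|S_{jj}|$. Hence the $c_K$ sum to zero over each class of sets $K$ with the same value $z_K$. In particular, $z_{K_0}=1$ for some $K_0\ne\emptyset$.

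The map $n\mapsto h\,n\cdot\nu/\pi$ embeds the group $\{n\in\Z^k:\prod_jz_j^{n_j}=1\}$ in $\Z$. So this group is cyclic, and the indicator vector of $K_0$ generates it. If $K_0=\{j\}$, then the class of $\emptyset$ is $\{\emptyset,\{j\}\}$, and $|S_{jj}|=1$. If $K_0$ has at least two elements and $j\in K_0$, then $\{j\}$ is alone in its class, and $S_{jj}=0$. Both cases are excluded.
\end{proof}

We now turn to $\Dex$. By scaling we may assume $|x_0|=1$, and we write $V=\gamma W$. In the elliptic coordinates $x_1+\I x_2=\cosh(\xi+\I\eta)$,
\begin{equation}\label{elliptic}
W=\frac{2\cos\eta}{\cosh^2\xi-\cos^2\eta},\qquad
-\Delta+\frac q2W=\frac{-\partial_\xi^2-\partial_\eta^2+q\cos\eta}{\cosh^2\xi-\cos^2\eta}.
\end{equation}
For $j<k$ let $u_j:=\cos(\nu_j\xi)Y_j(\eta)$ if $j$ is even and $u_j:=\sin(\nu_j\xi)Y_j(\eta)$ if $j$ is odd. These functions are invariant under $(\xi,\eta)\mapsto(-\xi,-\eta)$, so they are functions of $x$. The spin-orbit coupling between two towers is
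\[
T_{lj}:=\int_{\R^2}W\,(\partial_1u_l\,\partial_2u_j-\partial_2u_l\,\partial_1u_j)\rd x=-T_{jl}.
\]

\begin{lemma}\label{lem:analytic}
Let $q$ be non-critical. There is a meromorphic matrix function $S(\tau)$ on $|\tau|<1/4$, holomorphic at $0$, such that $S(\gamma^2)$ is the matrix $S$ of $\Dex$ for all $\gamma\in(0,1/2)$ outside a set without accumulation point in $[0,1/2)$. Moreover, $S(0)=\diag((-1)^j4^{\I\nu_j})$, and $S_{lj}'(0)\ne0$ whenever $T_{lj}\ne0$.
\end{lemma}

\begin{proof}
\underline{Step 1:} Since $m=q/4\gamma$, the spinor $(u,\gamma v)$ is annihilated by $D_0+V-m$ if and only if $(u,v)$ is annihilated by
\[
A_\tau:=\begin{pmatrix}W&P^*\\P&\tau W-q/2\end{pmatrix},\qquad\tau=\gamma^2.
\]
On the cylinder, $A_\tau$ has the form $\cA+\cB$ with $(d,m)$ replaced by $(2,q/4)$. We use $\cE$ and $\Omega$ with these parameters. Let $\cX'_\alpha$ consist of the $\psi$ with $\chi_0\psi\in H^{1/2}$ and $\e^{\alpha t}(1-\chi_0)\Psi\in H^{1/2}$. Let $\cY'_\alpha$ consist of the $f$ with $\chi_0f\in H^{-1/2}$ and $\e^{\alpha t}(1-\chi_0)F\in H^{-1/2}$. The dual of $\cY'_\beta$ is $\cX'_{-\beta}$. Multiplication by $|x|^{-1/2}$ is bounded from $\dot H^{1/2}$ to $L^2$ \cite{He}, so $A_\tau:\cX'_\alpha\to\cY'_\alpha$ is bounded.

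We claim that \eqref{apriori} holds for $A_\tau$ in these spaces for all complex $|\tau|<1/4$. By a partition of unity, ellipticity and \eqref{iso}, only the centers need attention. There the operator is $-\I\sigma\cdot\nabla\pm|x|^{-1}\diag(1,\tau)$ plus a bounded term. Choose $|\tau|^{1/2}<\gamma_0<1/2$ and multiply on both sides by $\diag(\gamma_0^{1/2},\gamma_0^{-1/2})$. This gives $-\I\sigma\cdot\nabla+|x|^{-1}B$ with the matrix $B=\pm\diag(\gamma_0,\tau/\gamma_0)$ of norm $\gamma_0$.

The bounded operator $Q=|x|^{-1/2}(-\I\sigma\cdot\nabla)^{-1}|x|^{-1/2}$ has norm at most $2$. Indeed, if $\phi=Qf$, then \eqref{radial} with $\gamma=0$, applied to $r^{1/2}\phi$, gives $F_\ell'-\ell\sigma_3F_\ell=\I\sigma_1G_\ell$ for the coefficients of $\phi$ and $f$. Hence $\|G_\ell\|\ge|\ell|\|F_\ell\|$. By the Neumann series in $BQ$, as in \cite{CS}, the operator $-\I\sigma\cdot\nabla+|x|^{-1}B$ is invertible from $\dot H^{1/2}$ to $\dot H^{-1/2}$. For distributions supported in a fixed ball, homogeneous and inhomogeneous norms of order $\pm1/2$ are equivalent. This proves the claim.

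Let $\cE_+\subset\cE$ be the subspace $\{a=0\}$. It follows that
\begin{equation}\label{family}
A_\tau:\cX'_\beta\oplus(1-\chi_0)\cE_+\to\cY'_\beta,\qquad|\tau|<1/4,
\end{equation}
is an analytic family of operators with closed range and finite-dimensional kernel.

\underline{Step 2:} We determine the solutions $\psi=(u,v)\in\cX'_{-\beta}$ of $A_0\psi=0$. They satisfy $v=\frac2qPu$, $u\in H^1_{\rm loc}$ and $(-\Delta+\frac q2W)u=0$. As a function of $(\xi,\eta)\in\R\times S^1$, $u$ is in $H^1_{\rm loc}$ by conformal invariance. By \eqref{elliptic} it solves $(-\partial_\xi^2+M)u=0$ away from the two branch points, and hence everywhere, since points have capacity zero. Expand $u=\sum_jf_j(\xi)Y_j(\eta)$. Then $f_j''=\lambda_jf_j$, $f_j$ has the parity of $Y_j$, and $\e^{-\beta|\xi|}f_j\in L^2$. So $f_j=0$ for $j\ge k$, and $u$ is a linear combination of the $u_j$.

Conversely, $u_j$ is smooth and even in $(\xi,\eta)$. Hence $\nabla u_j$ is bounded and $\nabla^2u_j=O(|x\mp e_1|^{-1})$ at the centers. Thus $Pu_j\in W^{1,3/2}_{\rm loc}\subset H^{1/2}_{\rm loc}$, and $(u_j,\frac2qPu_j)$ is a solution. Since $\xi+\I\eta=t+\log2+\I\theta+O(r^{-2})$, its data lie in the $j$-th channel, with $b_j=(-1)^j4^{\I\nu_j}a_j\ne0$.

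In particular, a solution with $a=0$ or with $b=0$ vanishes. So \eqref{family} is injective at $\tau=0$. Formula \eqref{green} holds for $A_0$ with the same proof. It shows that an element of $\cX'_{-\beta}$ annihilating the range is a solution with $b=0$. Hence \eqref{family} is invertible at $\tau=0$.

\underline{Step 3:} By the stability of the index \cite[\S IV.5]{Ka} and the analytic Fredholm theorem, \eqref{family} is invertible outside a discrete subset of the disc, and its inverse is meromorphic. Let $\Phi^j$ have $a=e_j$ and $b=0$. Then
\[
\psi^j(\tau)=(u^j(\tau),v^j(\tau)):=(1-\chi_0)\Phi^j-A_\tau^{-1}\bigl(A_\tau(1-\chi_0)\Phi^j\bigr),
\]
with the inverse of \eqref{family}, is a solution with $a=e_j$. We define $S(\tau)e_j$ as its vector $b$. If $\tau=\gamma^2$ is not exceptional, then $(u^j,\gamma v^j)$ is a threshold solution of $\Dex$ with the same $a$ and $b$. Hence $S(\gamma^2)=S$.

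Finally, $A_0\psi^j(\tau)=-\tau(0,Wv^j(\tau))$. For $l\ne j$, \eqref{green} therefore gives
\[
\tfrac{4\I}q\,\overline{S_{ll}(0)}\,S_{lj}(\tau)=\tau\int W\,\overline{v^l(0)}\,v^j(\tau)\rd x.
\]
So $S'_{lj}(0)$ is a nonzero multiple of $\int W\,\overline{Pu_l}\,Pu_j\rd x$. The imaginary part of this integral is $T_{lj}$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
{\rm(a)} $T_{01}\ne0$ for every $q>q_1$.

{\rm(b)} If $l$ is even and $j$ is odd, then $T_{lj}$ vanishes for at most countably many $q>\max\{q_l,q_j\}$.
\end{lemma}

\begin{proof}
\underline{Step 1:} Let $l$ be even and $j$ odd. Put $\nu=\nu_l$, $\mu=\nu_j$, $y=\pi-\eta$, $Y(y)=Y_l(\eta)$ and $Z(y)=Y_j(\eta)$. Then $Y$ is even, $Z$ is odd, and
\begin{equation}\label{YZ}
Y''=(\nu^2-q\cos y)Y,\qquad Z''=(\mu^2-q\cos y)Z.
\end{equation}
In these variables
\begin{equation}\label{Tint}
T_{lj}=\int_0^\infty\!\!\int_{-\pi}^\pi W\bigl(\nu\sin\nu\xi\,\sin\mu\xi\;YZ'+\mu\cos\nu\xi\,\cos\mu\xi\;Y'Z\bigr)\rd y\rd\xi,
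\end{equation}
and $W=-4\sum_n\e^{-n\xi}\sin(ny)/\sin y$. From now on, sums over $n$ run over $2,4,6,\dots$ and sums over $N$ run over $1,3,5,\dots$. Let $A_N$ and $B_N$ be the coefficients of $\cos Ny$ in $YZ'$ and $Y'Z$. Since $Y'Z$ vanishes at $0$ and $\pi$,
\begin{equation}\label{sums}
\sum_NB_N=0,\qquad\sum_NA_N=\tfrac12\bigl(Y(0)Z'(0)-Y(\pi)Z'(\pi)\bigr).
\end{equation}
We have $\sin(ny)/\sin y=2\sum_{N<n}\cos Ny$. Integrating first in $y$ and then in $\xi$, we find
\begin{equation}\label{Tsum}
T_{lj}=-8\pi\mu\sum_n\frac{nJ_n}{\Delta_n},\qquad J_n:=\sum_{N<n}\bigl(2\nu^2A_N+(n^2+\nu^2+\mu^2)B_N\bigr),
\end{equation}
where $\Delta_n:=(n^2+(\nu-\mu)^2)(n^2+(\nu+\mu)^2)$. Termwise integration in $\xi$ is allowed, because $\int_0^\infty\e^{-n\xi}\xi^2\rd\xi=2n^{-3}$ and $\sum_{N<n}B_N$ decays rapidly.

\underline{Step 2:} Let $(l,j)=(0,1)$. We will show that every $J_n$ is positive. Put
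\[
g:=\nu^2-\mu^2>0,\qquad\delta:=q-\nu^2>0,\qquad\omega:=\sqrt{q/2}.
\]
We need the bounds
\begin{equation}\label{bounds}
\omega>1,\qquad\delta\le\omega,\qquad\delta+g\le3\omega+1.
\end{equation}
On odd functions $\sum_{i\ge1}z_i\sin iy$ with real $z_i$, the form of $-\partial_y^2-q\cos y$ is $\pi\sum_i(i^2z_i^2-qz_iz_{i+1})$. It is nonnegative for $q\le2$. So $q_1\ge2$, which is the first bound. Next, $\delta$ and $\delta+g$ are the lowest even and odd eigenvalues of $L=-\partial_y^2+4\omega^2\sin^2(y/2)$. On $(-\pi,\pi)$ let $f_0=\e^{4\omega\cos(y/2)}$ and $f_1=f_0\sin y$. Then
\[
\frac{Lf_0}{f_0}=\omega\cos\frac y2\le\omega,\qquad\frac{Lf_1}{f_1}=1+\omega\cos\frac y2+\frac{2\omega\cos y}{\cos(y/2)}\le1+3\omega.
\]
The boundary terms $[f_if_i']_{-\pi}^\pi$ are nonpositive. The variational principle gives the other two bounds.

\underline{Step 3:} Choose the signs so that $Y>0$ and $Z>0$ on $(0,\pi)$. In the Fourier basis, and also in the sine basis of the odd functions, $-\partial_y^2-q\cos y$ is a Jacobi matrix with negative off-diagonal entries. By the Perron--Frobenius argument, all Fourier coefficients of $Y$ and all sine coefficients of $Z$ are positive. Hence $A_N>0$.

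Let $\rho_N$ be the coefficient of $\sin Ny$ in $YZ$. By \eqref{YZ}, $(YZ'-Y'Z)'=-gYZ$. Therefore
\[
A_N=\tfrac12(1+g/N^2)N\rho_N,\qquad B_N=\tfrac12(1-g/N^2)N\rho_N,
\]
and $\rho_N>0$. Let $\EE$ be the expectation on the odd positive integers with weights proportional to $N\rho_N$, and let $X=N^2$. We claim that
\begin{equation}\label{moments}
\EE[g/X]=1,\qquad\EE[X]\le g+4\delta.
\end{equation}
The identity is the first part of \eqref{sums}. For the inequality, put $p_0=Y(0)Z'(0)>0$ and $p_\pi=-Y(\pi)Z'(\pi)>0$. By \eqref{sums}, $\sum_NN\rho_N=(p_0+p_\pi)/2$. At $0$ and $\pi$ we have $(Y'Z)''=2Y''Z'$. So \eqref{YZ} yields
\[
\tfrac12\sum_N(N^2-g)N\rho_N=\sum_NN^2B_N=\delta p_0-(q+\nu^2)p_\pi\le\delta(p_0+p_\pi),
\]
which proves \eqref{moments}.

Fix $n$, and let $x\in[1,n^2)$ be the harmonic mean of $X$ conditioned on $N<n$. Then $J_n$ is a positive multiple of $4\nu^2+(n^2-g)(1-g/x)$. We must thus show that
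\begin{equation}\label{goal}
(n^2-g)(g-x)<4\nu^2x.
\end{equation}
This is trivial unless $1\le x<g<n^2$, which we now assume. Let $X_*=(n+1)^2\ge n^2+5$. The variable $(X-x)(X-X_*)/X$ is nonnegative for $N>n$. Its conditional expectation on $N<n$ equals that of $(X-x)^2/X$, by the definition of $x$. So its expectation is nonnegative, and \eqref{moments} gives $(g-x)(X_*-g)\le4\delta g$. Hence \eqref{goal} follows if
\[
4\nu^2x+5(g-x)>4\delta g.
\]
This inequality is affine in $x$, so it is enough to check $x=g$ and $x=1$. For $x=g$ it holds because $\nu^2-\delta\ge2\omega^2-2\omega>0$ by \eqref{bounds}. For $x=1$ it reads $(4\delta-5)(g-1)<4(\nu^2-\delta)$, which is clear if $4\delta\le5$. Otherwise \eqref{bounds} gives
\[
(4\delta-5)(g-1)\le(4\delta-5)(3\omega-\delta)\le2\omega(4\omega-5)<8\omega^2-8\omega\le4(\nu^2-\delta),
\]
where we used that the second expression increases with $\delta\le\omega$. This proves (a).

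\underline{Step 4:} The integrand in \eqref{Tint} is analytic in $q$. It is bounded by $C\e^{-\xi}$ for $q$ in a small complex neighborhood of any admissible real value. So $T_{lj}$ is real analytic, and for (b) it suffices to show that $T_{lj}\ne0$ for large $q$.

Let $h=q^{-1/4}$. The harmonic approximation (\cite[\S28.8]{DLMF}, \cite{Si}) gives $\nu,\mu=h^{-2}+O(1)$. It also shows that, with suitable signs, $h^{1/2}Y(h\,\cdot)$ and $h^{1/2}Z(h\,\cdot)$ converge to the eigenfunctions of $-\partial_y^2+y^2/2$ with indices $l$ and $j$. The rescaled potential is at least $2y^2/\pi^2$ on $|y|\le\pi/h$. Hence the rescaled functions and their derivatives decay exponentially, uniformly in $h$, and the convergence holds in $H^4(-\pi/h,\pi/h)$. The first limit is nonzero at $0$, and so is the derivative of the second. Integration by parts and \eqref{sums} give
\[
h^2(|A_N|+|B_N|)\le Ch(1+hN)^{-3},\qquad h^2\sum_NA_N\to c\ne0.
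\]
Thus the sums of $h^2A_N$ and $h^2B_N$ over $N<n$ are $O(hn)$, and the sums over $N>n$ are $O((hn)^{-2})$. Moreover, $\nu^2n/\Delta_n$ and $(n^2+\nu^2+\mu^2)n/\Delta_n$ are at most $1/n$. Therefore
\[
h^2\sum_n\frac{nJ_n}{\Delta_n}=(c+o(1))\sum_{n>1/h}\frac{2\nu^2n}{\Delta_n}+O(1).
\]
The terms of the last sum are at least $c'/n$, with $c'>0$, for $h^{-1}<n<h^{-2}$. So the sum tends to infinity as $h\to0$, and (b) follows from \eqref{Tsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Here $k=1$, so that Propositions \ref{prop:compact} and \ref{prop:criterion}(a) apply.

(ii) By Lemmas \ref{lem:analytic} and \ref{lem:nonzero}(a), the meromorphic function $S_{01}(\tau)$ does not vanish identically. Let $\mathcal N_q$ consist of the exceptional $\gamma$ of Lemma~\ref{lem:analytic} and of those with $S_{01}(\gamma^2)=0$. For all other $\gamma$ the matrix $S$ is not diagonal, and Proposition~\ref{prop:criterion}(a) applies.

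(iii) The $\nu_j$ are linearly independent over $\mathbb Q$ for all but countably many $q$. Otherwise some rational relation $\nu_p=\sum_{j<p}r_j\nu_j$, $p\ge1$, would hold for uncountably many $q$, and hence identically on $(q_p,\infty)$. Its right side is analytic at $q_p$. Its left side is not, since $q\lambda_p'(q)=\lambda_p-\|Y_p'\|^2<0$ at $q=q_p$.

We exclude this countable set, the critical values, and the zeros in Lemma~\ref{lem:nonzero}(b). As $k\ge2$, each $j<k$ has a partner $l\in\{0,1\}$ of opposite parity. By Lemma~\ref{lem:analytic}, neither $S_{lj}(\tau)$ nor $S_{jj}(\tau)$ vanishes identically. We add to $\mathcal N_q$ all $\gamma$ for which one of these functions vanishes at $\gamma^2$. For the remaining $\gamma$, unitarity gives $0<|S_{jj}|<1$ for all $j$, and Proposition~\ref{prop:criterion}(b) applies.
\end{proof}

\begin{remark}
At fixed non-critical $q$ we have $S=S(0)+O(\gamma^2)$, so the towers of \cite{DM} are recovered in the non-relativistic limit. For $q<q_1$ and $\Dex$, the constant in Theorem~\ref{thm:main}(i) is, up to an integer power of $\e^{2\pi/\nu_0}$,
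\[
C=\frac{8}{m|x_0|^2}\exp\Bigl(\frac2{\nu_0}\arg\Gamma(\I\nu_0)\Bigr)\bigl(1+O(\gamma^2)\bigr).
\]
\end{remark}

\begin{remark}
We do not know whether the exceptional sets in Theorem~\ref{thm:main}(ii) are empty. For $q\in\{q_2,q_3,\dots\}$, and for extensions other than $\Dex$ with $q>q_1$, Theorem~\ref{thm:secular} and Proposition~\ref{prop:criterion} apply, but we have not decided whether $S$ is diagonal.
\end{remark}

\section{General charge distributions}

Let $\varrho$ be a signed measure on $\R^3$ of total charge zero, consisting of finitely many point charges of arbitrary strength and a bounded, compactly supported density. Put
\[
V(x)=\int_{\R^3}\frac{\rd\varrho(y)}{|(x,0)-y|},\qquad d=\Bigl|\int_{\R^3}(y_1,y_2)\rd\varrho(y)\Bigr|.
\]

\begin{theorem}
Let $H$ be any self-adjoint extension of $D_0+V$, defined on smooth spinors with compact support away from the point charges. If $d=0$, then $H$ has finitely many eigenvalues in $(-m,m)$. If $d>0$, then Theorem~\ref{thm:secular} and Proposition~\ref{prop:criterion} hold with $q=2md$. In particular, the asymptotics of Theorem~\ref{thm:main}(i) hold if $0<2md\le q_1$.
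\end{theorem}

\begin{proof}
After a rotation, the multipole expansion gives (H1), and Proposition~\ref{prop:compact} gives (H2). This settles the case $d>0$. The proof of \eqref{upper} does not use $d>0$, and for $d=0$ the sum on its right side is empty.
\end{proof}

\begin{remark}
Only the component of the dipole moment parallel to the sheet enters. For the leading term of the counting function, \cite{RS,Do} admit rougher and more slowly decaying remainders than (H1) does.
\end{remark}

\end{document}
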